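\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\fin}{f^{\mathrm{in}}}
\DeclareMathOperator{\sinc}{sinc}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title[Nonexistence for a planar discrete Boltzmann equation]{Nonexistence of solutions for a planar discrete Boltzmann equation with finite-entropy data}
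\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the discrete Boltzmann equation in the plane with the six velocities $\{-1,0,1\}\times\{0,1\}$. Its collisions are elastic and reversible, and its only invariants are mass, momentum and energy. We construct a nonnegative, compactly supported datum, lying in $L^p$ for every $p<2$, that admits no renormalised or mild solution obeying the local conservation laws, on any time interval. The DiPerna--Lions existence theorem therefore fails for discrete velocities already in two space dimensions. The proof rests on a three-wave resonance by which thin packets of particles compute convolutions, with errors that are uniform in the frequency of their profiles. From it we build an infinite chain of amplifiers that transmits an oscillation injected at any finite scale but cannot receive one from infinitely small scales. We then couple countably many such chains so that no behaviour is consistent.
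\end{abstract}

\maketitle

\section{Introduction}
In this paper we show that a discrete velocity model of the Boltzmann equation in the plane need not be solvable for data of finite mass, energy and entropy. Let $F,R,L,U,D,E$ be the densities of particles with velocities
$$
(0,0),\quad (1,0),\quad (-1,0),\quad (0,1),\quad (1,1),\quad (-1,1),
$$
respectively. Three elastic collisions are possible among these velocities. They give the system
\begin{equation}\label{eq:main}
\begin{aligned}
\partial_tF&=Q_++Q_-, & (\partial_t+\partial_y)U&=-Q_+-Q_-,\\
(\partial_t+\partial_x)R&=-Q_+-Q_0,\qquad & (\partial_t+\partial_x+\partial_y)D&=Q_++Q_0,\\
(\partial_t-\partial_x)L&=-Q_-+Q_0, & (\partial_t-\partial_x+\partial_y)E&=Q_--Q_0,
\end{aligned}
\end{equation}
for $(x,y)\in\R^2$ and $t>0$, where
$$
Q_+=UR-FD,\qquad Q_-=UL-FE,\qquad Q_0=\kappa(RE-LD),
$$
and $\kappa\ge0$ is arbitrary. We also write $f=(f_v)_v$ for the unknown and $Q_v$ for the right-hand sides. The collision invariants are the functions $\psi_1(v_1)+\psi_2(v_2)$, that is, the linear combinations of $1,v_1,v_2,|v|^2$. In the usual terminology the model is \emph{normal}. It satisfies the $H$-theorem for the entropy $\sum_vf_v\log f_v$.

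\medskip
\textbf{Historical background.}
Discrete velocity models were developed by Broadwell \cite{Br} and Gatignol \cite{Ga} as simplified versions of the Boltzmann equation; see the survey \cite{PI}. For solutions depending on one space variable there is a global theory, which began with small data \cite{NM} and was extended to large data in \cite{Ta80,Be,Bo87}, among others. In several dimensions, global solutions are known for small data \cite{Ka,Bo91}. Illner \cite{Il} gave examples of unbounded growth, and Bressan and Fonte \cite{BF} restricted the possible blow-up rates for the planar Broadwell model.

For the Boltzmann equation itself, DiPerna and Lions \cite{DL} constructed global renormalised solutions for large data under the natural bounds on mass, moments and entropy. Recent work \cite{OA} shows that such solutions need not be unique. The existence proof relies on velocity averaging \cite{GLPS}, which is unavailable for finitely many velocities. Indeed, oscillations present in the data of a discrete model persist and interact, as was studied by Tartar \cite{Ta08}. This rules out weak stability, but it does not decide whether a fixed datum has a solution. For that it would be enough to propagate the strong compactness of the data, as Ben Belgacem and Jabin \cite{BeJ} and Bresch and Jabin \cite{BJ} do for nonlinear continuity equations.

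\medskip
\textbf{The planar problem.}
The plane is the setting with the strongest positive results for large data. Arkeryd and Nouri \cite{AN23} solved the stationary problem for generic normal planar models, with the Kolmogorov--Riesz theorem in place of velocity averaging. Their preprint \cite{ANpre} announces global mild solutions of the Cauchy problem as well; we return to it in Remark~\ref{rem:scope}.

The plane is also where oscillations are hardest to sustain. The four characteristic directions of a collision span the whole of space-time, so no variable is left over in which a fine pattern could be carried passively through the collision. To put a pattern onto new particles we shall use resonances among three waves, an effect familiar from nonlinear geometric optics \cite{JMR}.

\subsection{Our contributions}
\mbox{}\\
We prove that System \eqref{eq:main} has finite-entropy data without any solution, even locally in time, and that such data are dense. We first fix the notion of solution, then state the results and describe the mechanism.

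\subsubsection{Notion of solution}

\begin{definition}[Solutions]\label{def:sol}
A nonnegative $f\in C([0,T];L^1_{\mathrm{loc}}(\R^2))^6$ is a solution of System \eqref{eq:main} with datum $\fin$ if the following hold.
\begin{enumerate}[label=(\roman*)]
\item For every $v$ and almost every $z\in\R^2$, the function $s\mapsto Q_v(s,z+sv)$ is integrable on $(0,T)$, and
$$
f_v(t,z+tv)=\fin_v(z)+\int_0^tQ_v(s,z+sv)\dd s .
$$
\item Mass, momentum and energy are locally conserved: for every collision invariant $\psi$, we have $\sum_v\psi(v)(\partial_t+v\cdot\nabla)f_v=0$ in the sense of distributions.
\end{enumerate}
\end{definition}

Distributional solutions with $Q_v\in L^1_{\mathrm{loc}}([0,T]\times\R^2)$ satisfy this definition. Renormalised solutions satisfy (i), because $\log(1+f_v)$ is absolutely continuous along almost every characteristic. The laws in (ii) are linear, so they hold for every weak limit of conservative approximations. We assume no entropy inequality.

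\subsubsection{Nonexistence}

\begin{theorem}\label{thm:main}
There is a nonnegative, compactly supported datum
$$
\fin\in\bigcap_{1\le p<2}L^p(\R^2)^6
$$
for which System \eqref{eq:main} has no solution on $[0,T]$, for any $T>0$. The datum is bounded outside every neighbourhood of a countable compact set, and each of the six products in $Q_+,Q_-,Q_0$ vanishes on it. Given $p<2$, its $L^p$-norm and the diameter of its support can be taken arbitrarily small.
\end{theorem}

\begin{corollary}\label{cor:dense}
For $1\le p<2$, the data that admit no solution on any time interval are dense in the cone of nonnegative elements of $L^p(\R^2)^6$.
\end{corollary}

\begin{remark}\label{rem:scope}
The $L^2$-norm is invariant under the scaling $f\mapsto wf(wt,wz)$ of the system, so the theorem covers all supercritical Lebesgue exponents. We make no claim for $p\ge2$, nor for the four-velocity Broadwell model.

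The abstract of \cite{ANpre} asserts global existence of mild solutions, in any dimension, for data with finite mass, entropy and entropy production. Our datum has these properties, its entropy production being zero. That assertion therefore cannot hold for System \eqref{eq:main} in the class of Definition~\ref{def:sol}. Our theorem does not address mild solutions outside this class.
\end{remark}

\subsubsection{Strategy of the proof}
\mbox{}\\
The datum encodes a chain of stages, indexed by $n$, whose times of action decrease to zero as $n\to\infty$. A stage receives a wave from its predecessor and extends it, at the same physical frequency, to a longer interval. It discards waves with too few periods. No wave can then have passed through all earlier stages, since it would have had too few periods on their very short intervals. We now require stage $n$ to inject a new wave exactly when it receives none. This requirement is contradictory; it is a version of Yablo's paradox \cite{Ya}.

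A finite device depends continuously on its input, and so it may take an intermediate decision. We therefore let each decision be taken by a further infinite chain. The absence of waves from infinitely small scales forces that chain to give one of two answers.

Nonexistence through loss of compactness goes back to the failure of Peano's theorem in infinite dimensions \cite{Go}. Circuits made of colliding particles appear, for lattice gases, in the work of Moore and Nordahl \cite{MN}, and Tao \cite{Tao} programmed a cascade of gates into an averaged fluid equation. We evaluate nonlinear functions by the Poisson approximation of Sz\'asz \cite{Sz}. The proofs below use only standard real analysis.

Section~\ref{sec:network} describes the network and proves that it is inconsistent. Section~\ref{sec:local} analyses a single collision of packets. Section~\ref{sec:real} realises the operations of the network by such collisions, and Section~\ref{sec:datum} places them in space-time.

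\section{An inconsistent network of convolutions}\label{sec:network}
This section does not involve the kinetic equation. The constants $\Lambda$, $M$, $\delta$ are chosen in this order: $\Lambda\ge10^{60000}$ is large, $M$ is a large integer such that $B:=M+15$ is divisible by $9$, and $\delta$ is small. The number $N=2^d$, $d\ge1$, is arbitrary here, and all estimates are uniform in $N$. We write
$$
e_\lambda(y)=e^{i\lambda y},\qquad \widehat h(\xi)=\int he_{-\xi},\qquad \widetilde h(y)=\overline{h(-y)},\qquad \langle h\rangle=\frac12\int h ,
$$
and $\ind_a$ for the indicator function of $[-a,a]$.

\subsection{Operations and stages}
A \emph{signal} is a bounded measurable function $\R\to\C$ supported in $[-W,W]$, where $W=\Lambda(2B+1)$. Each signal is attached to a horizontal line (a \emph{row}) or a vertical line (a \emph{column}). The positions of these lines will matter only from Section~\ref{sec:real} on.

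An \emph{operation} takes a \emph{parent} signal $h$, together with $N$ pairs $(g_l,g_l')$ on lines perpendicular to that of $h$. The line of $g'_l$ lies at a common distance $\Delta>0$ beyond that of $g_l$, where ``beyond'' means above or to the right. The operation may also read the means $\mu=(\mu_1,\mu_2,\mu_3)$ of up to three further signals on rows. It produces up to four signals, on the line at distance $\Delta$ beyond that of $h$. Its \emph{nominal output} is
\begin{equation}\label{eq:op}
y\longmapsto\Phi\big(y,(k*h)(y),\mu\big),\qquad k=\frac1{4N}\sum_{l=1}^Ng_l'*\widetilde g_l .
\end{equation}
The components of the \emph{rule} $\Phi$ have modulus at most one and are continuous, apart from cut-offs $\ind_a(y)$. An operation that only reads means needs no parent, and writes on a row above those it reads. An operation is \emph{$\delta$-accurate} if its actual output differs by at most $\delta$ in $L^\infty$ from the nominal output computed from its actual inputs.

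Let $S$ be the set of the $N$ decimal numbers $0.s_1s_2\ldots$ with $s_j\in\{2,3\}$ for $j\le d$ and $s_j=2$ for $j>d$. Put $S'=\{s\in S:s_d=2\}$ and $Y=NB/9$.

\begin{definition}[States]
A \emph{state} is a family $Z=(h,(g_s,u_s,u_s')_{s\in S})$ of signals of modulus at most one, supported in $[-1,1]$. The signal $h$ lies on the row $Y$, and $g_s,u_s,u_s'$ lie on the columns $s$, $(s+4)/10$, $(s+14)/10$. The \emph{kernel} and the \emph{test value} of $Z$ are
$$
k=\frac1{4N}\sum_{s\in S}u_s'*\widetilde u_s,\qquad \tau(Z)=\Big\langle\ind_1\min\big\{1,\sqrt M\,|k^{*M}*h|\big\}\Big\rangle .
$$
The state is \emph{clean} if there is $\lambda_0$ with $|\lambda_0|\ge20$ such that each of its signals has the form $c\,e_{\lambda_0}e^{i\varphi}$ on $[-1,1]$, with a constant $|c|=1$ and a real function $|\varphi|\le M^{-3/4}$, and if the quotient of the constants of $u_s'$ and $u_s$ does not depend on $s$.
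\end{definition}

The following local limit theorem is proved in Appendix~\ref{app:fourier}. In this section, the constants in $O(\cdot)$ may depend on $\Lambda$, and $o(1)$ refers to $M\to\infty$.

\begin{lemma}[Selection of a frequency]\label{lem:fourier}
There is an absolute constant $c_0\in(0,1)$ such that the following holds for $M$ large.
\begin{enumerate}[label=(\roman*)]
\item If $\tau(Z)\ge0.1$, there are real numbers $\lambda=\lambda(Z)$ and $\beta=O(M^{-1/2})$, and $A\in\C$, such that $|A|\ge c_0M^{-1/2}$, $|\widehat h(\lambda)|\ge c_0$, $|\widehat k(\lambda)|\ge1/2$, and
$$
k^{*M}(y)=Ae^{i\lambda y}\big(1+\beta y+O(M^{-1})\big)\qquad\text{for }|y|\le2\Lambda+31 .
$$
\item If $Z$ is clean, then $\tau(Z)\ge0.9$ and $\lambda(Z)=\lambda_0+o(1)$.
\end{enumerate}
\end{lemma}

We take $\Lambda\ge2+3/c_0$ and put $\Theta(z)=z/\max\{|z|,M^{-1}\}$. A \emph{stage} receives a state, with four copies of each $g_s$, and a \emph{control} signal. Let $\theta\in[0,1]$ be a continuous ramp function, specified below, of the real part of the mean of the control. The stage is \emph{on} if $\theta=1$ and \emph{off} if $\theta=0$.

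The stage first writes the rows $Y+1,\dots,10Y$ in succession. Each operation uses the pairs $(u_s,u_s')$ and a parent on the preceding row, starting from $h_0=h$. The rows are grouped into $N$ blocks of $B$ rows. On row $j$ of block $l$, the outputs are the following functions of the convolution $v$ of the kernel with the parent.
\begin{itemize}[itemsep=0.3em]
\item For $j<B$, the next parent $\ind_{2B+1}\,v/\max\{|v|,1\}$.
\item For $j=M$, also $q_l=\ind_1\Theta(v)$. If moreover $l=1$, two copies of the \emph{test signal} $\ind_1\min\{1,\sqrt M|v|\}$.
\item For $j=M+a$ with $a\in\{2,3,4,14\}$, also $q_{l,a}=\ind_{2\Lambda}\Theta(v)$.
\item For $j=B$ and $l<N$, the next parent $h_l=\ind_1\Theta(v)$.
\item On the last row, $\ind_\Lambda\big(\theta e_{20/\Lambda}+(1-\theta)\chi\,\Theta(v)\big)$.
\end{itemize}
Here $\chi\in[0,1]$ is a continuous function of $\langle q_1\rangle$ and of the real part $\tau'$ of the mean of the test signal. It equals $1$ if $\tau'\ge0.8$ and $|\langle q_1\rangle|\le0.2$. It equals $0$ if $\tau'\le0.2$ or $|\langle q_1\rangle|\ge0.5$.

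The stage then writes the columns $s+a$, for $a\in\{4,14\}$, $s\in S$, and for $a\in\{2,3\}$, $s\in S'$. The parent is a copy of $g_s$ not used before, the pairs are $(q_l,q_{l,a})$, and the output is
$$
\ind_\Lambda\big(\theta e_{20/\Lambda}+(1-\theta)\Theta(k_a*g_s)\big),\qquad k_a=\frac1{4N}\sum_{l}q_{l,a}*\widetilde q_l ,
$$
in four copies if $a\in\{2,3\}$. Note that $S'+\{2,3\}=10S$. After dividing the positions of the lines by $10$ and the variable of the signals by $\Lambda$, the nominal outputs on the last row and on the new columns form a state $Z^+$.

\begin{lemma}[Action of a stage]\label{lem:stage}
Let $M$ be large and $\delta$ small. Suppose that the inputs of a stage are within $\delta$ of a state $Z$, and that all its operations are $\delta$-accurate. Then the mean of each test signal is within $0.01$ of $\tau(Z)$, and:
\begin{enumerate}[label=(\roman*)]
\item if the stage is on, then $Z^+$ is clean;
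\item if it is off and $Z$ is clean, then $Z^+$ is clean;
\item if it is off and $\tau(Z^+)\ge0.1$, then $\tau(Z)\ge0.1$ and $|\lambda(Z^+)|\ge2|\lambda(Z)|\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h_l$ denote the nominal signals. We have $\|k\|_{L^1}\le1$, and a block consists of $B$ operations. Hence, if $\delta$ is small in terms of $M$ and $\Lambda$, then on row $j$ of block $l$
$$
v=k^{*j}*h_{l-1}+O(M^{-3}).
$$
This gives the assertion on the test signal. Statement (i) is immediate.

\smallskip
\underline{The rows.} Suppose that $\tau(Z)\ge0.1$, let $\lambda=\lambda(Z)$, and let $\omega=\widehat k(\lambda)/|\widehat k(\lambda)|$. Assume that $|\widehat h_{l-1}(\lambda)|\ge c_0$, which is true for $l=1$. For $0\le a\le15$, the function $k^{*a}*h_{l-1}$ is bounded by one and supported in $[-31,31]$. Lemma~\ref{lem:fourier} gives
$$
k^{*(M+a)}*h_{l-1}(y)=A_{l,a}e^{i\lambda y}\big(1+\beta y+O(M^{-1})\big),\qquad|y|\le2\Lambda,
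$$
with constants $A_{l,a}=A\,\widehat k(\lambda)^a\,\widehat h_{l-1}(\lambda)(1+O(M^{-1/2}))$. Since $\beta$ is real, on this interval $\Theta(v)$ has modulus one and
\begin{equation}\label{eq:pure}
\Theta(v)=c_{l,a}e_\lambda+O(M^{-1}),\qquad |c_{l,a}|=1,\qquad c_{l,a}\overline{c_{l,0}}=\omega^a+o(1).
\end{equation}
In particular $|\widehat h_l(\lambda)|\ge1$. By induction, \eqref{eq:pure} holds in every block, with constants independent of $l$. Also $|\langle q_1\rangle|=|\sinc\lambda|+o(1)$, where $\sinc\lambda=\sin\lambda/\lambda$.

\smallskip
\underline{Proof of (ii).} By Lemma~\ref{lem:fourier}(ii) we have $\chi=1$ and $|\widehat g_s(\lambda)|\ge1$. By \eqref{eq:pure}, $k_a=z_ae_\lambda+O(M^{-1})$ on $[-\Lambda-1,\Lambda+1]$, with a constant $z_a=\omega^a/2+o(1)$. Therefore
$$
k_a*g_s=z_a\widehat g_s(\lambda)e_\lambda+O(M^{-1})\qquad\text{on }[-\Lambda,\Lambda].
$$
Every signal of $Z^+$ thus has modulus one on $[-1,1]$ and is within $O(M^{-1})$ of a constant multiple of $e_{\Lambda\lambda}$. The quotient of the constants in each new pair is the phase of $z_{14}/z_4$. Hence $Z^+$ is clean.

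\smallskip
\underline{Proof of (iii).} The signal $h^+$ of $Z^+$ is not zero, so $\chi>0$. This implies $\tau(Z)\ge0.1$, and then $|\sinc\lambda|\le0.5+o(1)$, so that $|\lambda|\ge1$. By \eqref{eq:pure},
$$
c_0\le|\widehat{h^+}(\lambda(Z^+))|\le\frac2{|\lambda(Z^+)-\Lambda\lambda|}+o(1).
$$
Hence $|\lambda(Z^+)|\ge\Lambda|\lambda|-3/c_0\ge2|\lambda|$.
\end{proof}

\begin{corollary}[No wave from infinity]\label{cor:sound}
Consider $\delta$-accurate stages indexed by $j>j_1$, where stage $j$ receives the output of stage $j+1$ and has nominal output $Z_{j-1}$. If all of them are off, then $\tau(Z_j)<0.1$ for every $j\ge j_1$.
\end{corollary}

\begin{proof}
Otherwise Lemma~\ref{lem:stage}(iii) gives $1\le|\lambda(Z_{j+m})|\le2^{-m}|\lambda(Z_j)|$ for all $m\ge1$.
\end{proof}

\subsection{The network}\label{sec:net}
The network consists of \emph{units}, each with a \emph{rank}. A unit of rank $j$ measures the variable of its signals in the length
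$$
w_j=\Lambda^{-j}.
$$
This accounts for the rescaling in the definition of $Z^+$. Means are always taken in the variable of the unit that produced the signal. A number $\mu\in[0,1]$ is stored as the signal $\mu\ind_1$, and we take $\delta$ so small that it is read with an error of at most $0.01$.

We use two ramps for $\theta$. The \emph{low} ramp rises from $0$ to $1$ on $[0.3,0.4]$, and the \emph{high} ramp does so on $[0.6,0.7]$. Let $G$ be a third ramp, rising on $[0.15,0.2]$; it is applied to real parts. For each $n\ge n_0$, \emph{level} $n$ contains the following units.
\begin{itemize}[itemsep=0.3em]
\item A stage $\mathsf S_n$ of rank $n$, with the low ramp. It receives its state from $\mathsf S_{n+1}$, whose nominal output we call $Z_n$.
\item For $j\ge n+1$, a single operation $\mathsf D_{n,j}$ of rank $j$, which stores two copies of a number $\mu_j$. Here $\mu_{n+1}=G(1-\tau')$, where $\tau'$ is read from the second test signal of $\mathsf S_n$, and $\mu_{j+1}$ is $G$ applied to the reading of $\mu_j$.
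\item For $j\ge n+1$, a unit $\mathsf U_{n,j}$ of rank $j$. It consists of two stages on the same lines, one with the low ramp and one with the high ramp. Both are controlled by the second copy of $\mu_j$. Each receives its state from the stage with the same ramp in $\mathsf U_{n,j+1}$.
\item A single operation $\mathsf C_n$ of rank $n$. It reads the second test signals of the two stages of $\mathsf U_{n,n+1}$, and stores the larger real part, truncated to $[0,1]$. This number is the control of $\mathsf S_n$.
\end{itemize}
Every signal is handed to at most one other unit, whose rank differs by at most one. Only finitely many rules occur, and they do not depend on $N$.

\begin{proposition}[Inconsistency]\label{prop:logic}
For any $n_1\ge n_0$, there is no assignment of signals for which all operations of all levels $n\ge n_1$ are $\delta$-accurate.
\end{proposition}

\begin{proof}
\underline{Each $\mathsf S_n$ is on or off.} Suppose first that $\mu_j\le0.25$ for all $j\ge n+2$. Then all stages in the units $\mathsf U_{n,j}$, $j\ge n+2$, are off. By Corollary~\ref{cor:sound}, both states entering $\mathsf U_{n,n+1}$ have test value below $0.1$. Hence $\mathsf S_n$ is off.

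Otherwise, let $j\ge n+2$ be minimal with $\mu_j>0.25$. Then $\mu_{j+1}=1$. If $\mu_j\ge0.5$, the low stage of rank $j$ is on and the low stages of ranks $n+2,\dots,j-1$ are off. If $\mu_j<0.5$, the high stage of rank $j+1$ is on and the high stages of ranks $n+2,\dots,j$ are off. In both cases Lemma~\ref{lem:stage} shows that a clean state enters $\mathsf U_{n,n+1}$. Hence $\mathsf S_n$ is on.

\smallskip
\underline{Conclusion.} If $Z_n$ is clean, then all $\mu_j$ vanish and $\mathsf S_n$ is off. If $\tau(Z_n)<0.1$, then all $\mu_j$ equal one and $\mathsf S_n$ is on.

Suppose that $\mathsf S_n$ is on. Then $Z_{n-1}$ is clean, so $\mathsf S_{n-1}$ is off and $Z_{n-2}$ is clean, and so on down to level $n_1$. Thus at most one $\mathsf S_n$ is on, and $\mathsf S_n$ is off for all large $n$. By Corollary~\ref{cor:sound}, $\tau(Z_n)<0.1$ for all large $n$. But then these stages are on.
\end{proof}

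\section{Collisions of thin packets}\label{sec:local}
We turn to System \eqref{eq:main}. The estimates must hold for every solution in the sense of Definition~\ref{def:sol}, so boundedness has to be proved and cannot be assumed.

\subsection{Confinement}
Each of the five \emph{labels}
$$
x,\qquad t-x,\qquad t+x,\qquad y,\qquad t-y
$$
is constant along the characteristics of a group of species. The groups are $\{F,U\}$, $\{R,D\}$, $\{L,E\}$, $\{F,R,L\}$ and $\{U,D,E\}$, respectively.

\begin{lemma}[Conservation of labels]\label{lem:labels}
Supports of solutions propagate with speed at most $\sqrt2$. If $\fin$ has compact support, then for each label $\ell$ and each bounded Borel function $\varphi$, the integral $\int\varphi(\ell)\sum f_v\dd x\dd y$ is constant in time, where the sum runs over the group of $\ell$.
\end{lemma}

\begin{proof}
The first claim follows by testing the mass law with a cut-off on a shrinking ball. The indicator function of each group is a collision invariant. Testing its conservation law with $\varphi(\ell)$ gives the second claim for smooth $\varphi$, and hence for all $\varphi$.
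\end{proof}

For our datum, the values taken by each label on its group will lie in a countable union of disjoint intervals, called \emph{strips}. By Lemma~\ref{lem:labels}, this remains true at all times. The strips of $x$ and $y$ are the \emph{columns} and \emph{rows}, jointly called \emph{tracks}, and the product of a column and a row is a \emph{site}. The other strips are called \emph{moving}.

Each species carries two labels, so it lives in \emph{tubes}, given by one strip for each of them. A product in $Q_\pm$ or $Q_0$ can be nonzero only in a \emph{box}. By this we mean a set on which $y$, $t-y$ and two of the three other labels lie in given strips. Outside the boxes, transport is free.

\subsection{A priori estimates}
Near a box, only one of the collisions $Q_\pm$ will be active. By reflection in $x$, it suffices to study compactly supported solutions with $L=E=0$. These solve the four-velocity system
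\begin{equation}\label{eq:square}
\partial_tF=(\partial_t+\partial_x+\partial_y)D=UR-FD=-(\partial_t+\partial_y)U=-(\partial_t+\partial_x)R ,
\end{equation}
which is symmetric under the exchange of $(x,R)$ with $(y,U)$.

\begin{lemma}[$L^\infty$-control]\label{lem:bound}
Number the species of a solution of \eqref{eq:square} so that the colliding pairs are $\{f_1,f_2\}$ and $\{f_3,f_4\}$, and let $e=v_2-v_3=v_4-v_1$. At the initial time, suppose that the integrals of $f_2+f_3$ and of $f_1+f_4$ over lines parallel to $e$ are at most $\alpha$ and $\beta$, respectively, and that $f_1\le m_1$ and $f_3\le m_3$. If $\alpha\beta\le1/2$, then at all later times
$$
f_1\le2(m_1+\beta m_3),\qquad f_3\le m_3+2\alpha(m_1+\beta m_3).
$$
\end{lemma}

\begin{proof}
Write $\partial_i=\partial_t+v_i\cdot\nabla$. Let $\ell$ be the label shared by $f_2$ and $f_3$, and let $\zeta=e\cdot(z-tv_3)$, so that $\partial_2\zeta=1$ and $\partial_3\zeta=0$. We test $\partial_2f_2+\partial_3f_3=0$ with $\varphi(\ell)\psi(\zeta)$, where $\varphi\ge0$ and $\psi$ increases from $0$ to $1$. This gives
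$$
\iint f_2\,\varphi(\ell)\psi'(\zeta)\dd z\dd t\le\alpha\|\varphi\|_{L^1}.
$$
Hence the integral of $f_2$ along almost every characteristic of $f_3$ is at most $\alpha$. Likewise, the integral of $f_4$ along almost every characteristic of $f_1$ is at most $\beta$.

Now regard $f_2,f_4\in L^1$ as given coefficients in the linear system
$$
\partial_1g_1=-f_2g_1+f_4g_3,\qquad \partial_3g_3=f_2g_1-f_4g_3,
$$
with the initial values of $(f_1,f_3)$. We treat the loss terms by integrating factors and iterate, starting from zero. The iterates increase and stay below $(f_1,f_3)$. By the two integral bounds, they satisfy the asserted inequalities. Their limit $(g_1,g_3)$ is therefore a bounded solution. Its right-hand sides are integrable, so it conserves $\int(g_1+g_3)$. Since $\int(f_1+f_3)$ is conserved as well, we conclude that $(g_1,g_3)=(f_1,f_3)$.
\end{proof}

\subsection{Release and capture}
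Let $\eps>0$ be small, and put
$$
H=(\log\eps)^2,\qquad\sigma=H^{-1},\qquad\rho=\Lambda H .
$$
We write $a\lesssim\eta$, or $a=O_*(\eta)$, if $|a|\le H^C\eta$ for small $\eps$, with $C$ independent of $\eps$. Bounds on functions are in $L^\infty$.

We consider a solution of \eqref{eq:square} on $|t|\le2H^4$ that lives in the four tubes of a single box. The site is contained in $[-\rho,\rho]^2$, and both moving strips are contained in $[-H^4,H^4]$. Superscripts $-$ and $+$ denote the densities before and after the box, as functions of their labels. By Lemma~\ref{lem:labels}, for almost every $x$,
\begin{equation}\label{eq:column}
\int F^+\dd y+\int U^+\dd t=\int F^-\dd y+\int U^-\dd t ,
\end{equation}
and symmetrically for $F$ and $R$. We use two standard packets: the \emph{pulse} of length $t_1\le H^3$ and the \emph{wall},
$$
D_{\mathrm p}=\sigma\,\ind_{\{|x-y|\le2\rho,\ 0\le t-y\le t_1\}},\qquad R_{\mathrm w}=\ind_{\{0\le y\le H,\ |t-x|\le H^4\}} .
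$$

\begin{lemma}[A single box]\label{lem:box}
\mbox{}
\begin{enumerate}[label=(\alph*),itemsep=0.3em]
\item Let $\eta\le\eps$. If one entering density is $\lesssim1$ and the others are $\lesssim\eta$, then each density stays within $O_*(\eta)$ of its entering value. If all four are $\lesssim\eta$, then each stays within $O_*(\eta^2)$ of it.
\item \emph{(Release.)} Let $U^-=R^-=0$, $F^-\lesssim\eps$ and $D^-=D_{\mathrm p}+O_*(\eps)$. Then
$$
U^+=\sigma e^{-\sigma(t-y)}\ind_{\{0\le t-y\le t_1\}}\int F^-\dd y+O_*(\eps^2).
$$
If $t_1=H^3$, then $F^+\lesssim\eps^{50}$.
\item \emph{(Capture.)} Let the row be $[0,H]$ and let the strip of $t-y$ lie in $[-2H^3,2H^3]$. Let $R^-=R_{\mathrm w}+O_*(\eps)$, $D^-=0$ and $U^-,F^-\lesssim\eps$. Then
$$
F^+\le F^-+2\int U^-\dd t+O_*(\eps^2).
$$
If $F^-\lesssim\eps^{50}$ for $y\ge y_*$, where $y_*\in\{0,H/2\}$, then $U^+\lesssim\eps^{50}$, and $F^+\lesssim\eps^{50}$ for $y\ge y_*+H/2$.
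\item Let $U^-=R^-=0$ and $D^-=D_{\mathrm p}$. If $\int F^-\dd y\lesssim\eps$, with $F^-$ possibly unbounded, then $U^+\lesssim\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We apply Lemma~\ref{lem:bound} with $f_1$ the large density, $\alpha\lesssim\eta$ and $\beta\lesssim1$. This gives $f_1\lesssim1$ and $f_3\lesssim\eta$, and by symmetry $f_4\lesssim\eta$. The equation for $f_2$ then gives $f_2\lesssim\eta$, so the collision term is $O_*(\eta)$. If $f_1^-\lesssim\eta$, the same argument shows that it is $O_*(\eta^2)$.

(b) By (a) we have $UR\lesssim\eps^2$ and $FD=FD_{\mathrm p}+O_*(\eps^2)$. Integrating first the equation for $F$ and then that for $U$ gives the formula.

Let $t_1=H^3$, and let $m(t)\lesssim\eps$ be the supremum of $F$ over all times after $t$. The densities $U$ and $R$ enter the site with value zero and cross it in time at most $2\rho$. So on the site they are $\lesssim m(t)$ after time $t+2\rho$. Moreover $D\ge\sigma/2$ on the site for $\rho\le t\le H^3-\rho$. Hence, for $0\le t\le100H^2$,
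$$
m(t+2H^2)\le e^{-H/2}m(t)+O_*(m(t)^2)\lesssim\eps\,m(t).
$$
Fifty iterations give the claim.

(c) By (a) we have $R\le2$ and $F,D\lesssim\eps$, so $U\le U^-+O_*(\eps^2)$. This gives the bound on $F^+$. Wherever $U$ is present in the row, we have $R\ge1/2$. For $y\ge y_*$, let $m(y)$ be the supremum of $U$ above the height $y$. Then $F\lesssim\eps^{50}+m(y)$ above that height. As long as $y+H/100\le H$, it follows that
$$
m(y+H/100)\le e^{-H/200}m(y)+O_*(\eps)\big(\eps^{50}+m(y)\big).
$$
Again fifty iterations suffice.

(d) Apply Lemma~\ref{lem:bound} with $(f_1,f_2,f_3,f_4)=(D,F,U,R)$.
\end{proof}

\section{Realisation of the operations}\label{sec:real}
We now translate each unit into a finite list of collisions. In a unit of rank $j$, all packets are described after the rescaling $f\mapsto w_jf(w_jt,w_jz)$, which leaves line integrals unchanged. Every strip has a reference point, its \emph{position}, and we name tracks by their positions. Profiles on a track are written relative to its position.

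\subsection{Registers and instructions}
There are two kinds of tracks. A \emph{signal track} initially contains only particles at rest, and their integral along the track is at most $32\eps$. A \emph{service track} has width at most $H$; it carries walls, or serves as the initial location of one packet at rest.

A \emph{register} on a signal column consists of the particles at rest at its crossing with a service row. Its \emph{value} is the function $\eps^{-1}\int F\dd y$ of $x$, the integral being taken over that site. Registers on rows are defined symmetrically. By Lemma~\ref{lem:labels}, all values are at most $32$, for every solution. A register is \emph{proper} if $F\le H\eps$. A register with prescribed initial value $g$ is given by $F=\eps g(x)\ind_{\{0\le y\le1\}}$.

An \emph{instruction} is a set of pulses and walls synchronised along a \emph{front}, that is, a plane $t-x-y=t_*$. The species $U$ and $R$ move parallel to such a plane. An instruction has a \emph{grid} of columns $x_i$ and rows $y_i$, indexed in increasing order. Its moving strips have the positions
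\begin{equation}\label{eq:strips}
t-y=t_*+x_i,\qquad t-x=t_*+y_i .
\end{equation}
A pulse at a site is centred at the point of the front over that site. A wall on a row is a copy of $R_{\mathrm w}$ centred on the front, and a wall on a column is its mirror image, made of the species $U$. Tracks with index $1$ are signal tracks, and the others are service tracks. There are three types of instruction.
\begin{itemize}[itemsep=0.3em]
\item A \emph{move} has the grid $\{x_1\}\times\{y_0,y_2\}$, a pulse at the register $(x_1,y_0)$, and a wall on $y_2$. Exchanging $x$ and $y$ gives a move of a row register to the right. Reflecting this in $x$ gives a move to the left, which uses $L,E$ in place of $R,D$.
\item A \emph{crossing} has the grid $\{x_0,x_1,x_2\}\times\{y_0,y_1,y_2\}$. It has a pulse at the register $(x_1,y_0)$, a pulse with $x$ and $y$ exchanged at the register $(x_0,y_1)$, and walls on $x_2$ and $y_2$.
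\item A \emph{clearing} has the grid $\{x_1,x_2\}\times\{y_1,y_2\}$, a pulse at $(x_1,y_1)$, and walls on $x_2$ and $y_2$.
\end{itemize}
Pulses have length $H^3$, except possibly in moves. Every wall has a new track, except that two moves on the same signal track and in the same direction may share one.

A crossing or a clearing may be \emph{extended} to a second pair of signal tracks $(x_1',y_1')=(x_1+\Delta,y_1+\Delta)$, $\Delta>0$. This adds the grid $\{x_1',x_2'\}\times\{y_1',y_2'\}$ on the front with constant $t_*-\Delta$, with walls on $x_2'$ and $y_2'$. The strips \eqref{eq:strips} associated with $x_1',y_1'$ on this front are the same as those associated with $x_1,y_1$ on the first.

We call $(x_1,y_1)$ and $(x_1',y_1')$ \emph{interaction sites}. The line through them with direction $(1,1)$ is the \emph{main diagonal} of the instruction. The $D$-tube given by $t_*+x_1$ and $t_*+y_1$, which runs along this line, is its \emph{main tube}.

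The initial datum will be the sum of the prescribed registers and of all pulses and walls, transported freely back to $t=0$. Each strip has the rank of the unit that introduces it. In Section~\ref{sec:datum} we arrange the following.

\begin{assumption}[Separation]\label{ass:sep}
Below, $w$ denotes the largest of the lengths $w_j$ of the strips concerned.
\begin{enumerate}[label=(S\arabic*),itemsep=0.3em]
\item Distinct strips of the same label are more than $H^6w$ apart.
\item If four strips of the kinds that define a box come within $H^6w$ of a common point, then they form a box of one instruction. This is either a \emph{grid box}, centred at the point of a front over a site of its grid, or the passage of the main tube through a site on the main diagonal.
\item A site on a main diagonal is initially empty. Either it belongs to no grid, or it is an interaction site and belongs only to grids of the unit of that diagonal. The main diagonals of different units are different.
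\item At each site that belongs to a grid, the boxes occur at positive times and in the order in which the instructions are listed.
\end{enumerate}
\end{assumption}

By (S1) and (S2), no other tube comes within the rescaled distance $H^5$ of a grid box, or of a passage through an interaction site. The restriction of a solution to the four tubes of such a box therefore solves \eqref{eq:square}, or its reflection, during the time interval of Lemma~\ref{lem:box}. Moreover, every tube of moving particles meets only boxes of its own instruction. If no moving particles enter a box, nothing happens in it, by Lemma~\ref{lem:labels}.

A passage through a site that belongs to no grid has no effect. Indeed, no $U$ enters it, because the $U$-tube concerned is initially empty and has no other box. In the variables $(x,y,b)$, $b=t-y$, the conservation law for $F+U$ reads $\partial_bF+\partial_yU=0$. Testing it with a decreasing function of $y+b$ shows that $F=U=0$ in the box if both vanish on entry. There are finitely many passages through the site, so $F$ remains zero there. We ignore these sites from now on.

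\subsection{Moves and exposures}
Throughout the rest of this section, $f$ is an arbitrary solution and Assumption~\ref{ass:sep} is in force.

\begin{lemma}[Moves]\label{lem:move}
Consider a register with value $g$ and $F\lesssim\eps$, and let $\alpha\in[0,1]$. A move with pulse length $\min\{H^3,H|\log(1-\alpha)|\}$ creates a proper register with value $\alpha g+O_*(\eps)$. This value and the value left behind add up to $g+O_*(\eps^{49})$. For $\alpha=1$, the value left behind is $O_*(\eps^{49})$. Two moves with $\alpha=1$ and a common wall track create one proper register, whose value is the sum of the two values up to $O_*(\eps^{49})$.

Without the hypothesis $F\lesssim\eps$, the register created by a move is still proper.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:box}(b) at the first site, Lemma~\ref{lem:box}(c) with $y_*=0$ at the second, and \eqref{eq:column} at both. For a second move onto the same site, take $y_*=H/2$. The new register is proper because $\int U^-\dd t\le32\eps$. For the last claim, use part (d) in place of part (b).
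\end{proof}

We follow every move with $\alpha<1$ by a complete move of the remainder, so that all registers in use stay proper. Registers can thus be split, merged and relocated. Column registers travel upwards only, while row registers travel in both directions.

Now let $g,g'$ be registers on the columns $x_1,x_1'$, and let $h,r$ be registers on the rows $y_1,y_1'$, where $x_1'-x_1=y_1'-y_1>0$. Write $\mathsf P=(x_1,y_1)$ and $\mathsf T=(x_1',y_1')$. Suppose that $g$ lies below $\mathsf P$ and $h$ to its left, and that $g'$ lies below $\mathsf T$ and $r$ to its left. An \emph{exposure} of $r$ consists of three instructions:
\begin{enumerate}[label=\arabic*.]
\item a crossing of $g'$ and $r$ at $\mathsf T$;
\item a crossing of $g$ and $h$ at $\mathsf P$, extended to $\mathsf T$;
\item a clearing at $\mathsf P$, extended to $\mathsf T$.
\end{enumerate}
Let $r_1$ be the register captured on the row $y_1'$ in step 2. On each of the four signal tracks, we merge all the other captured pieces.

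\begin{lemma}[Exposures]\label{lem:expose}
Suppose that a unit has at most $\eps^{-7}$ instructions, and that the registers entering each of its exposures are proper. Then every exposure restores the values $g,g',h$ up to $O_*(\eps^{49})$. It splits $r$ into $r_1$ and $r-r_1+O_*(\eps^{49})$, where
$$
r_1=\gamma\,r\cdot(g'*h*\widetilde g)+o(\gamma),\qquad\gamma=\tfrac14\sigma^2\eps^3 ,
$$
as $\eps\to0$, uniformly in the values. All resulting registers are proper. The same holds with rows and columns exchanged.
\end{lemma}

\begin{proof}
\underline{Residues.} We show along the way that, between exposures, $F\lesssim\eps^{50}$ at all interaction sites of the unit. Consider the passage of a main tube through such a site, outside the grids of the current instruction. No $U$ or $R$ enters. By Lemma~\ref{lem:box}(a), the passage changes $D$ by $O_*(\eps^{50})$ and increases $F$ by at most $O_*(\eps^{100})$. The emitted $U$ and $R$ meet no further box. Since there are at most $\eps^{-7}$ instructions, these effects are absorbed in the errors below.

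\smallskip
\underline{A crossing.} No moving particles enter the box at $(x_0,y_0)$. Lemma~\ref{lem:box}(b) applies at $(x_1,y_0)$ and $(x_0,y_1)$. In coordinates centred at the box over $\mathsf P$, the densities entering that box are
$$
U^-=\eps\sigma g(x)e^{-\sigma(t-y)}\ind_{\{t\ge y\}}+O_*(\eps^2),\qquad R^-=\eps\sigma h(y)e^{-\sigma(t-x)}\ind_{\{t\ge x\}}+O_*(\eps^2),
$$
with $D^-=0$ and $F^-\lesssim\eps^{50}$. Lemma~\ref{lem:box}(a) gives
\begin{equation}\label{eq:tensor}
F^+=\int U^-R^-\dd t+O_*(\eps^3)=\tfrac12\sigma\eps^2\big(g(x)h(y)+o(1)\big).
\end{equation}
Here we used that $e^{-\sigma|x-y|}=1+o(1)$, because the widths of signal tracks are bounded independently of $\eps$. The species $D$ has the same source term as $F$. Hence $D^+\lesssim\eps^2$, and on the line $x-y=\xi$,
\begin{equation}\label{eq:beam}
\int D^+\dd t=\int(F^+-F^-)(\xi+s,s)\dd s=\tfrac12\sigma\eps^2\Big(\int g(\xi+s)h(s)\dd s+o(1)\Big).
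\end{equation}
The wall on $y_2$ first meets the particles $U$ released at $(x_0,y_1)$. By Lemma~\ref{lem:box}(a), this changes the wall by $O_*(\eps)$. Hence Lemma~\ref{lem:box}(c) applies at $(x_1,y_2)$, and symmetrically at $(x_2,y_1)$. The two walls finally collide at $(x_2,y_2)$. We need no estimate there: this is the last box on its three moving tubes, and the site can reappear only as an idle corner $(x_0,y_0)$.

\smallskip
\underline{The three steps.} After step 1, the site $\mathsf T$ holds the density \eqref{eq:tensor}, with $g',r$ in place of $g,h$. In step 2 it is hit by the beam \eqref{eq:beam}, while no $U$ or $R$ enters. Lemma~\ref{lem:box}(a), with $\eta=\eps^2$, gives
\begin{align*}
\int R^+\dd t&=\iint F^-D^-\dd t\dd x+O_*(\eps^6)\\
&=\tfrac14\sigma^2\eps^4\Big(r(y)\iint g'(x)g(x-y+s)h(s)\dd s\dd x+o(1)\Big).
\end{align*}
The double integral equals $(g'*h*\widetilde g)(y)$. The released particles are captured by the walls on $x_2'$ and $y_2'$, which proves the formula for $r_1$.

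In step 3, Lemma~\ref{lem:box}(b) applies at $\mathsf P$, and then at $\mathsf T$, since the pulse has changed only by $O_*(\eps)$. It leaves $F\lesssim\eps^{50}$ at both sites, and the released particles are captured by the four walls. The remaining claims follow from \eqref{eq:column} and Lemma~\ref{lem:move}.
\end{proof}

No regularity of the values was used in this proof. Moreover, the loss $O_*(\eps^{49})$ is far smaller than the yield $\gamma$, so a register can be used for many more than $\gamma^{-1}$ exposures. This is the source of the amplification.

\subsection{From exposures to operations}
We store a signal $u$ in four registers on one track, as $u=\sum_{\nu=0}^3i^\nu u^{(\nu)}$. Each unit moves every register handed to it once, before any other use.

\begin{proposition}[Realisation of the units]\label{prop:units}
For $\eps$ small there is $N=2^d$ such that every unit of Section~\ref{sec:net} can be translated into at most $\eps^{-7}$ instructions with the following properties. Whatever its input registers contain, its output registers are proper. If its input registers satisfy $F\lesssim\eps$, then all its operations are $\delta$-accurate.
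\end{proposition}

\begin{proof}
By Lemma~\ref{lem:move}, the registers are proper after the initial moves, and their values change by $O_*(\eps^{49})$ if $F\lesssim\eps$. We now describe one operation.

\smallskip
\underline{Rates.} Expanding the signals into registers, we write $k*h$ in \eqref{eq:op} as a linear combination of $64$ nonnegative \emph{rates}
$$
c_i=\frac1N\sum_{l=1}^Nc_{i,l},\qquad c_{i,l}=g_l'^{(\nu_1)}*h^{(\nu_2)}*\widetilde{g_l^{(\nu_3)}} .
$$
The integral of a register is also a triple convolution on $[-W,W]$: take the other two factors to be $\frac12\ind_1$ and $\ind_{2W+1}$. We supply these two factors in the datum, on new \emph{reference tracks} for each exposure. Let the register to be integrated lie on the row $y_1$. The reference tracks are then
\begin{equation}\label{eq:ref}
\begin{aligned}
&\text{columns }x_1\text{ and }x_1'=x_1+y_1'-y_1, &&\text{if the output is on the row }y_1',\\
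&\text{a row }y_1'>y_1\text{ and the column }x_1=x_1'-y_1'+y_1, &&\text{if the output is on the column }x_1'.
\end{aligned}
\end{equation}
Such integrals give further rates, with $c_{i,l}$ independent of $l$.

Thus the nominal output is a function of $y$ and of $m\le76$ rates, which are bounded by a constant $C_1$. We decompose each component of $\Phi$ as $\sum_\nu i^\nu(\operatorname{Re}i^{-\nu}\Phi)_+$. It remains to produce at most $16$ registers with values close to given functions $\Psi(y,c(y))\in[0,1]$.

\smallskip
\underline{Counters.} We partition the output window into finitely many intervals $I$, on which every $\Psi(\cdot,c)$ varies by at most $\delta/100$ for $c\in[0,C_1]^m$, and pick $y_I\in I$. Let $X_i$ be independent Poisson variables with means $\Gamma c_i$, truncated at $J$. By Chebyshev's inequality, we can choose $\Gamma_0$ and then $J$ so large that
\begin{equation}\label{eq:szasz}
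\big|\mathbb E\,\Psi(y_I,X/\Gamma)-\Psi(y_I,c)\big|\le\delta/100\qquad\text{for }c\in[0,C_1]^m,\ \Gamma\in[\Gamma_0,2\Gamma_0].
\end{equation}
One choice works for all rules. Put $K=76(J+1)^{76}$, and let $N$ be a power of two with
$$
\Gamma:=N\gamma K^{-4}\in[\Gamma_0,2\Gamma_0].
$$
In particular $N\lesssim\eps^{-3}$. If there is more than one interval $I$, we multiply $K$ beforehand by the largest number of intervals needed for any rule.

For each $I$, we use registers $r_{I,\mathbf n}$, $\mathbf n\in\{0,\dots,J\}^m$, on the output track. Initially $r_{I,\mathbf 0}$ equals $16$ on $I$ and zero elsewhere, and the others vanish. For $l=1,\dots,N$ we perform the following round. We split every register involved into $K$ equal parts; reference tracks are given $1/K$ times their value. For each $(I,\mathbf n,i)$ with $n_i<J$, we expose one part of $r_{I,\mathbf n}$ to parts of the three factors of $c_{i,l}$, using every part at most once. We then merge the parts again, except that the piece $r_1$ is added to $r_{I,\mathbf n+\mathbf e_i}$.

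By Lemmas~\ref{lem:move} and \ref{lem:expose}, a round multiplies the vector $(r_{I,\mathbf n}(y))_{\mathbf n}$ by
$$
\exp\Big(\gamma K^{-4}\sum_ic_{i,l}(y)\mathcal G_i\Big),
$$
up to an error $o(\gamma)$. Here $\mathcal G_i$ generates the process that raises $n_i$ at unit rate until it reaches $J$. These matrices commute and are contractions in $\ell^1$, and $N\gamma$ is bounded. After $N$ rounds we therefore have $r_{I,\mathbf n}=16\,\mathbb P(X=\mathbf n)+o(1)$ on $I$, and $r_{I,\mathbf n}=o(1)$ elsewhere. Finally, for each $\Psi$ we split off the fraction $\Psi(y_I,\mathbf n/\Gamma)/16$ of every $r_{I,\mathbf n}$, and merge these pieces. By \eqref{eq:szasz}, the operation is $\delta/2$-accurate for small $\eps$.

A unit needs $O(N^2)\le\eps^{-7}$ instructions. Hence its stored signals change by $o(1)$ in total, and all its operations are $\delta$-accurate with respect to the signals as first produced. At most two operations write on any track, which gives the initial bound $32\eps$.

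\smallskip
\underline{Order of the tracks.} Before an exposure, row registers are moved to the left of the relevant column. Column registers must lie below the relevant row. To ensure this, we place the walls of a column register in the gap between the row that it has just crossed and the next row of the stage. In a column operation, we place the reference rows in the same gap.

The registers of $u_s$ and $u_s'$ meet consecutive rows, one per operation. Each copy of $g_s$, and each output register on a column, meets one row of each block, in increasing order. In every case a register crosses a given row of the stage in only one round. The output registers on columns end below the row $10Y$, since $M+14<B$. They therefore lie below the first row of the next stage, as required. Finally, every signal whose mean is read must lie below the row of the corresponding site $\mathsf T$. This is ensured by the placement in the next section.
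\end{proof}

\section{Construction of the initial datum}\label{sec:datum}
We fix $\eps$ and $N$ as in Proposition~\ref{prop:units}. From now on, the constants $c,C>0$ may depend on everything except $n_0$ and the ranks. The first level $n_0$ will be taken large.

\subsection{Placement}
The lines of the stages in Section~\ref{sec:network} are called \emph{master tracks}. Each unit has a \emph{centre} in space-time. The centre of $\mathsf S_n$ is the origin. The other units of level $n$ have a common centre $O_n=(t^n,x^n,y^n)$, to which we assign the rank $n$.

The master tracks of $\mathsf S_n$ have the positions given in Section~\ref{sec:network}, multiplied by $10^{-n}$. We take $|x^n|\le10^{-n}$, and $y^n$ near the middle of the gap above the row that carries the test signal of $\mathsf S_n$. Fix an integer $j_0$ with $10^{j_0}\ge100NB$. The master tracks of $\mathsf U_{n,j}$ have the positions given in Section~\ref{sec:network}, multiplied by $10^{-j-j_0}$ and translated by $(x^n,y^n)$. The output row of $\mathsf D_{n,j}$ lies near $y^n-10^{-j}$, and that of $\mathsf C_n$ lies near $y^n+10^{-n}/5$. With these choices, every mean is read from a lower row.

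The other tracks of a unit of rank $j$ are subject to \eqref{eq:ref} and to finitely many strict inequalities. Up to scaling, there are finitely many types of units. We can therefore place these tracks within $C10^{-j}$ of the centre, so that all the inequalities hold with a margin $c10^{-j}$.

In time, level $n+1$ precedes level $n$. Within level $n$, the order is
$$
\mathsf S_n\text{ up to its test},\ \ \mathsf D_{n,n+1},\mathsf D_{n,n+2},\dots,\ \ t^n,\ \ \dots,\mathsf U_{n,n+2},\mathsf U_{n,n+1},\ \ \mathsf C_n,\ \ \text{the rest of }\mathsf S_n .
$$
The \emph{time} of an instruction is the time at which its first pulse is centred at its site. For an instruction of rank $j$, the boxes at sites of its own unit occur within $C10^{-j}$ of that time. We give each instruction a slot of length $C'10^{-j}$, with $C'\gg C$, and put its time near the middle. The slots are laid end to end, accumulating at $t=0$. This gives (S4). The levels $\ge n$ are completed by the time $C10^{-n}$, and every instruction of rank $j$ lies within $C10^{-j}$ of its centre.

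The following \emph{parameters} are still free:
\begin{itemize}
\item the three coordinates of each $O_n$;
\item the time of each instruction;
\item the position of each service track, and of the output row of each $\mathsf D_{n,j}$ and $\mathsf C_n$;
\item in each use of \eqref{eq:ref}, the position of the first track named there.
\end{itemize}
The last three kinds are measured from the centre of their unit. A parameter of rank $j$ can vary in an interval of length $c10^{-j}$, independently of the others, without affecting anything above.

The position of a strip of rank $j$ is now an affine function of parameters of rank at most $j+1$. Its coefficients are integers, and its constant term lies in $(9\cdot10^{j+C})^{-1}\mathbb Z$. It differs by at most $C10^{-j}$ from the value of the same label at the centre. There are $O(k^2)$ strips of rank at most $k$.

\subsection{Separation}

\begin{proposition}\label{prop:sep}
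If $n_0$ is large, the parameters can be chosen so that Assumption~\ref{ass:sep} holds.
\end{proposition}

\begin{proof}
Let $x,y,b,a_+,a_-$ denote positions of strips of the labels $x,y,t-y,t-x,t+x$. By a \emph{form} we mean the difference of the positions of two distinct strips of one label, or one of the expressions
\begin{equation}\label{eq:forms}
b-a_+-x+y,\qquad b-a_-+x+y,\qquad a_++a_--2b-2y .
\end{equation}
These three expressions vanish on the labels of any point of space-time. Hence, if (S1) fails or the hypothesis of (S2) holds, the corresponding form is $O(H^6w_m)$, where $m$ is the least rank of its strips.

\smallskip
\underline{Reduction to identities.} The \emph{$k$-reduction} of a form is obtained by replacing each strip of rank greater than $k$ by the label of its centre, or by $0$ if that centre also has rank greater than $k$. There are $O(k^8)$ different $k$-reductions.

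We choose the parameters independently and uniformly at random. A nonconstant $k$-reduction has modulus below $10^{-3k}$ with probability at most $C10^{-2k}$. A constant one is either zero or of modulus at least $10^{-3k}$, for $k\ge n_0$ large. Since $\sum_{k\ge n_0}Ck^810^{-2k}<1$, we can fix the parameters so that every $k$-reduction, $k\ge n_0$, either vanishes identically in the parameters or has modulus at least $10^{-3k}$.

Consider a form with least rank $m$. Its strips and their centres have at most seven ranks greater than $m$. So there is $k\in\{m,4m,\dots,4^7m\}$ such that none of these ranks lies in $(k,4k]$. The form then differs from its $k$-reduction by at most $C10^{-4k}$. Unless that reduction vanishes identically, the modulus of the form is at least
$$
\tfrac12\,10^{-3\cdot4^7m}\ge10^{-50000m}\ge H^7w_m ,
$$
for $n_0$ large. It remains to determine which reductions vanish identically, knowing that at least one strip has not been replaced.

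\smallskip
\underline{Two observations.} A \emph{generalised track} is a track or a spatial coordinate of a centre. Relative to their centre, master rows are positive terminating decimals, and master columns are positive nonterminating decimals. The significant digits of a master column are those of some $s\in S$, possibly preceded by $4$ or by $14$. Together with \eqref{eq:ref}, this shows:
\begin{enumerate}[label=(\Alph*)]
\item distinct parallel generalised tracks are distinct functions of the parameters, and the parameter of a service track occurs in no other track.
\end{enumerate}
Leave aside the coordinates of centres. A row then contains at most one parameter. A column that is not a master column contains either a parameter found in no row or, in the second case of \eqref{eq:ref}, two parameters of rows. For the latter, note that column operations read only controls, whose rows are free. Hence:
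\begin{enumerate}[label=(\Alph*),resume]
\item if $x,y$ are generalised tracks, $O=(t_O,x_O,y_O)$ is a centre, and $(y-y_O)\pm(x-x_O)$ is constant in the parameters, then each of $x,y$ is a coordinate of $O$ or a master track with centre $O$.
\end{enumerate}

\smallskip
\underline{Proof of (S1).} For tracks, use (A). A moving strip contains the time of its instruction, which occurs in no other instruction and in no centre. Two distinct strips of one instruction and one label differ in the parameter of a service track. So no reduced difference vanishes identically.

\smallskip
\underline{Proof of (S2).} Suppose that a reduction of \eqref{eq:forms} vanishes identically. Looking at the time parameters, we see that either all its moving strips were replaced by the same centre $O$, or none was replaced and they belong to one instruction.

In the first case, the third form gives $y=y_O$ for a row $y$, contrary to (A). The other two give $y-y_O=\pm(x-x_O)$. By (B) and the decimal expansions, both $x$ and $y$ are coordinates of $O$. Then every strip was replaced, which is excluded.

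In the second case the third form cannot occur, since no instruction has strips of both $t-x$ and $t+x$. Up to reflection, \eqref{eq:strips} gives
$$
x-y=x_i-y_{i'}+\iota\Delta,\qquad\iota\in\{0,\pm1\},
$$
where $x_i,y_{i'}$ are tracks of the instruction, and $\iota=0$ exactly when they belong to the same front. By (A), we have $x=x_i$ if $x_i$ is a service track, and $y=y_{i'}$ if $y_{i'}$ is one. If both are service tracks, it follows that $\iota=0$. If exactly one is, we may take $\iota=0$, because the moving strip associated with the other belongs to both fronts. In these cases we obtain a grid box.

If neither is a service track, then $(x,y)$ lies on the main diagonal. If the exposure uses reference tracks, then $x-y$ contains their parameter, which occurs in these two tracks only. So $(x,y)$ is $\mathsf P$ or $\mathsf T$. Otherwise (B) applies. Relative to the centre, the offset $y-x$ of the main diagonal is a positive nonterminating decimal, so neither $x$ nor $y$ is a coordinate of the centre. Thus $(x,y)$ is a site formed by two master tracks, and it lies exactly on the main diagonal. This proves (S2).

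\smallskip
\underline{Proof of (S3).} We have just seen that a site on a main diagonal involves no service track. It is therefore initially empty, and it can belong to a grid only as an interaction site. It remains to compare main diagonals formed by master tracks with the same centre. In the coordinates of Section~\ref{sec:network}, their offsets $y_1-x_1$ are
$$
j-\frac{s+4}{10}\quad(Y\le j<10Y)\qquad\text{and}\qquad j-s\quad(Y+M\le j\le10Y-15),
$$
with $s\in S$ and certain integers $j$. All of them lie in $[Y,10Y)$, except $Y-(s+4)/10$. In the coordinates of the preceding stage, the latter equals $10Y-4-s$. This number lies in $[Y,10Y)$ and is in neither list, because $0<s<0.4$. Consecutive stages differ by a factor $10$ in scale, so different units have different main diagonals.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\fin$ be the sum of all prescribed registers, pulses and walls at $t=0$, with the parameters of Proposition~\ref{prop:sep}. There are $O(j)$ packets of rank $j$. Each is bounded by $C/w_j$ and supported on a set of area at most $Cw_j^2$. Hence, for $1\le p<2$,
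$$
\|\fin\|_{L^p}\le C\sum_{j\ge n_0}j\,\Lambda^{-j(2/p-1)} ,
$$
which is finite and tends to zero as $n_0\to\infty$. The support lies in a ball of radius $C10^{-n_0}$. The packets accumulate only at the origin and at the points $(x^n,y^n)-t^nv$, and these form a countable compact set. A box that meets $\{t=0\}$ is a passage through a site belonging to no grid, where $F=U=0$. So all products in the collision terms vanish at $t=0$.

Suppose that $f$ is a solution on $[0,T]$. Choose $n_1$ such that the slots of all levels $n\ge n_1$ lie in $(0,T)$. By the first assertion of Proposition~\ref{prop:units}, every unit of these levels has proper output registers. No induction over the levels is needed here, because that assertion assumes nothing about the inputs. Each input register of such a unit is an output register of another one, whose rank differs by at most one, so it satisfies $F\lesssim\eps$. By the second assertion, all operations of all levels $n\ge n_1$ are $\delta$-accurate. This contradicts Proposition~\ref{prop:logic}. \qed

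\begin{proof}[Proof of Corollary~\ref{cor:dense}]
Given a nonnegative datum in $L^p$, we set it to zero on the ball $\{|z|<2r\}$ and add a datum from Theorem~\ref{thm:main} supported in $\{|z|<r\}$. The change is arbitrarily small in $L^p$. By Lemma~\ref{lem:labels}, a solution would vanish near the circle $\{|z|=3r/2\}$ for a short time. Its restriction to the inside of this circle would be a solution, contrary to Theorem~\ref{thm:main}.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:fourier}}\label{app:fourier}
Let $\varrho=\frac14\ind_1*\ind_1$. This is a probability density with $\widehat\varrho=\sinc^2$, and $|k|\le\varrho$.

\smallskip
(i) By Plancherel's theorem, $\|k^{*M}*h\|_{L^\infty}\le\|\widehat k\|_{L^\infty}^{M-1}$. So $\tau(Z)\ge0.1$ implies $\|\widehat k\|_{L^\infty}=1-o(1)$. Let $\xi_0$ maximise $|\widehat k|$, and let $k_1=\omega ke_{-\xi_0}$, with $|\omega|=1$ chosen so that $\int k_1>0$. From $|\varrho-k_1|^2\le2\varrho(\varrho-\operatorname{Re}k_1)$ we obtain $\|k_1-\varrho\|_{L^1}=o(1)$. The supports lie in $[-2,2]$, so $|\widehat k_1|^2-\sinc^4$ is $o(1)$ in $C^2(\R)$. Since $|\widehat k_1|\le1$ has its maximum at zero, it follows that
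$$
|\widehat k(\xi_0+\zeta)|\le\exp\big(-c\min\{\zeta^2,1\}\big),
$$
with an absolute constant $c>0$.

We apply the Fourier inversion formula to $k^{*M}$. By Plancherel's theorem, the region $|\zeta|>1$ contributes an exponentially small term. On $|\zeta|\le1$, we expand $e^{i\zeta y}$ to first order. For $|y|\le2\Lambda+31$ this gives
$$
k^{*M}(y)=e^{i\xi_0y}\big(A+A'y+O(M^{-3/2})\big),\qquad|A|\le C_0M^{-1/2},\quad|A'|\le C_0M^{-1},
$$
with an absolute constant $C_0$. Hence $|k^{*M}*h|=|A\,\widehat h(\xi_0)|+O(M^{-1})$ on $[-1,1]$, and so $\sqrt M\,|A\,\widehat h(\xi_0)|\ge0.09$. As $|\widehat h|\le2$, we obtain
$$
|A|\ge0.045\,M^{-1/2},\qquad|\widehat h(\xi_0)|\ge0.09/C_0 .
$$
Write $A'/A=\beta+i\beta'$, with real $\beta,\beta'=O(M^{-1/2})$, and put $\lambda=\xi_0+\beta'$. All the claims in (i) follow.

\smallskip
(ii) Let $u=c\,e_{\lambda_0}e^{i\varphi}\ind_1$ with $|\varphi|\le M^{-3/4}$. Then
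$$
\tfrac12\widehat u(\lambda_0+\zeta)=c\Big(\sinc\zeta+i\langle\varphi\ind_1\rangle+O\big(M^{-3/2}+M^{-3/4}|\zeta|\big)\Big).
$$
For a clean state, there are therefore a constant $|\omega|=1$ and a real number $\vartheta=O(M^{-3/4})$ such that
$$
\widehat k(\lambda_0+\zeta)=\omega\Big(\sinc^2\zeta+i\vartheta+O\big(M^{-3/2}+M^{-3/4}|\zeta|\big)\Big),\qquad|\zeta|\le1 .
$$
On this interval the modulus is at most $1-c\zeta^2+O(M^{-3/2})$, and at $\zeta=0$ it equals $1+O(M^{-3/2})$. For $|\zeta|\ge1$ it is at most $\sinc^2\zeta+o(1)\le0.8$. In particular $\xi_0=\lambda_0+o(1)$.

For fixed $z$, the expansion gives $(\omega e^{i\vartheta})^{-M}\,\widehat k(\lambda_0+z/\sqrt M)^M\to e^{-z^2/3}$, uniformly over clean states. By Fourier inversion and dominated convergence,
$$
\sqrt M\,|k^{*M}*h(y)|\longrightarrow\frac1\pi\int_\R e^{-z^2/3}\dd z=\sqrt{3/\pi}>0.97,
$$
uniformly for $|y|\le1$. Hence $\tau(Z)\ge0.9$ for large $M$, and $\lambda(Z)=\lambda_0+o(1)$. \qed

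\end{document}
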